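# Quantum Beats in Radical Pairs Undergoing Thermal Relaxation Are Complete for One-Clean-Qubit Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent singlet–triplet oscillations in radical pairs underlie magnetic field effects in chemistry and have been proposed as an application of quantum computers. Existing quantum simulations treat a few nuclei, or at most two groups of magnetically equivalent nuclei, and these systems are also easy to simulate classically. In this work, we determine the computational complexity of the general problem, with arbitrary hyperfine tensors and with $T_1$ and $T_2$ relaxation acting throughout the evolution. Estimating the singlet probability to inverse-polynomial error is complete for DQC1, the class of problems solvable with one clean qubit. A pair with $N$ nuclei can be simulated on $N+2$ qubits, only one of which is polarized. Conversely, every one-clean-qubit computation can be encoded in the hyperfine tensors of a single radical. The encoding uses a static Hamiltonian and maximally mixed spin-1/2 nuclei, with no electron–electron or nucleus–nucleus coupling. It works at zero and nonzero field, and at observation times comparable to $T_2$. Hardness extends to the time-resolved magnetic field effect and to the singlet yield. Radical pair simulation therefore admits a superpolynomial quantum speedup in the worst case, unless one-clean-qubit computation is classically tractable.

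## I. Introduction

Spin chemistry is a natural target for quantum computation, because its degrees of freedom map directly onto qubits. In the radical pair mechanism, two electrons start in a singlet state while the surrounding nuclei are unpolarized. Hyperfine and Zeeman interactions make the singlet probability $S(t)$ oscillate, and paramagnetic relaxation damps these quantum beats. Experiments record either the ratio of high-field to zero-field signals, called the time-resolved magnetic field effect (TR MFE), or a time-integrated product yield.

Rost et al. [1] used qubit decoherence to model the relaxation. Tolunay, Liepuoniute, Vyushkova and Jones [2] added Hamiltonian simulation for radicals with one and two groups of equivalent nuclei, and argued that quantum computers are especially well suited to the problem. Later work treated recombination, anisotropic hyperfine tensors and Trotterized circuits [3,4], and a recent benchmark includes hardware runs and simulated circuits of up to 12 qubits [5].

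These studies do not establish a computational advantage. With $G$ groups of equivalent nuclei, the total spin of each group is conserved. The dynamics then splits into at most $(N+1)^G$ blocks of dimension at most $4(N+1)^G$, which is classically tractable for fixed $G$. Nor is a large Hilbert space sufficient evidence of hardness: approximations that group the nuclei can be very accurate [6].

The appropriate standard for highly mixed states is the one-clean-qubit model, DQC1 [7]. It solves problems, such as approximating certain Jones polynomials [8], for which no efficient classical algorithm is known. DQC1-hardness has been proved for correlation functions [9] and for spectral quantities of Hamiltonians with freely designed interactions [10–12]. The closest results concern fermionic impurities. There, infinite-temperature hardness has been obtained with time-dependent couplings [13] or an impurity of logarithmically growing size [14], and static universality with prepared program registers [15]. A radical pair offers none of these resources. Its nuclei interact only with an electron, its Hamiltonian is constant, and its initial nuclear state carries no information.

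In this study, we show that radical pair dynamics is nevertheless DQC1-complete. The simulation algorithm (Theorem 1) combines standard ingredients. The main result is its converse (Theorem 2), which to our knowledge is the first hardness theorem for the radical pair mechanism. It is a worst-case statement and uses anisotropic hyperfine tensors, as in the models of Refs. [3–5]. All results are analytical.

## II. Techniques

### A. Spin Hamiltonian and open system dynamics

We set $\hbar=1$ and write $\tau$ for the trace divided by the dimension. Electron $r\in\{1,2\}$ has spin $\mathbf S_r=\boldsymbol\sigma^{(r)}/2$. Nucleus $k$ has spin $\mathbf I_k=(X_k,Y_k,Z_k)/2$ and belongs to radical $r(k)$. The Hamiltonian is

$$
H=\omega_1S_1^z+\omega_2S_2^z+\mathbf S_1\cdot D\cdot\mathbf S_2+\sum_{k=1}^N\mathbf S_{r(k)}\cdot A_k\cdot\mathbf I_k . \tag{1}
$$

The real $3\times3$ matrices $A_k$ are the hyperfine tensors, and $D$ contains exchange and dipolar coupling. As in Refs. [2,4,5], nuclear Zeeman terms are omitted. The Hamiltonians of Ref. [2] have $D=0$ and $A_k=a_k\mathbb 1$, with at most two distinct values of $a_k$.

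Infinite-temperature relaxation acts simultaneously with the coherent evolution:

$$
\dot\rho=-i[H,\rho]+\sum_{r,a}\gamma_{r,a}\big(\sigma_a^{(r)}\rho\,\sigma_a^{(r)}-\rho\big), \tag{2}
$$

$$
\gamma_{r,x}=\gamma_{r,y}=\frac1{4T_{1,r}},\qquad \gamma_{r,z}=\frac1{2T_{2,r}}-\frac1{4T_{1,r}}\ge0 .
$$

The relaxation times of the pair are given by $1/T_j=1/T_{j,1}+1/T_{j,2}$, and may be infinite. Let $\mathcal E_t$ be the channel generated by equation (2). With $P_a=\sigma^{(1)}_a\sigma^{(2)}_a$, the singlet projector is $P_S=(1-P_x-P_y-P_z)/4$, and

$$
S(t)=\mathrm{Tr}\big[P_S\,\mathcal E_t(P_S\otimes\mathbb 1/2^N)\big]. \tag{3}
$$

Let $\Lambda$ be the sum of the six rates and the norms of the $N+3$ terms in equation (1). The *quantum beats problem* is to estimate $S(t)$ within $\varepsilon$, when $N$, $\Lambda t$ and $1/\varepsilon$ are polynomially bounded.

### B. Computation with one clean qubit

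A one-clean-qubit computation prepares qubit 1 in $|0\rangle$ and $n-1$ further qubits in the maximally mixed state. It applies a circuit $C$ of $m$ one- and two-qubit gates and measures $Z_1$. The mean outcome is

$$
y(C)=\tau(Z_1C^\dagger Z_1C). \tag{4}
$$

DQC1 consists of the problems solvable with polynomially many such runs and efficient classical processing. Estimating $y(C)$ to inverse-polynomial error is its defining complete problem [7,8].

### C. Hamiltonian construction

To encode $C$, we choose the unit of time so that the observation time is $2\pi$. Radical 2 has no nuclei. Radical 1 carries the nuclei listed in Table I.

**Table I.** Nuclei used in the encoding.

| Name and label | Number | Function |
|---|---|---|
| Data, $k$ | $n$ | Carry the qubits of $C$ |
| Bus, $q$ | 1 | Applies gates to the data |
| Program, $b$ | $N_p$ | Reverse the precession of the bus at chosen times |
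| Clock, $c$ | $M$, all equivalent | Supply a classical oscillating field |
| Shaper, $p$ | 1 | Selects the amplitude of that field and reshapes it |
| Splitting, $0$ | 1 | Separates the two electron levels |

Define $\hat x=M^{-1/2}\sum_cX_c$ and

$$
\begin{aligned}
K_0&=\Delta Z_q+JX_q+\frac\Omega2\sum_{k=1}^nkZ_k-\sum_b\beta_bw_bZ_b,\\
K_1&=J\sum_{k=1}^nX_k+\delta\sum_b\beta_bX_b,\qquad K_2=\sum_b\beta_bZ_b,
\end{aligned} \tag{5}
$$

$$
\begin{aligned}
L_0&=K_0+2\lambda\delta X_p+\frac12\sum_cZ_c,\\
L_1&=\sqrt\lambda\,X_q+\frac{K_1}{2\sqrt\lambda},\qquad
L_2=\sqrt\lambda\,(\hat x+Z_p)+\frac{K_2}{2\sqrt\lambda}.
\end{aligned} \tag{6}
$$

The encoding Hamiltonian is

$$
H=\frac\omega2\big(\sigma_z^{(1)}+\sigma_z^{(2)}\big)+\sigma_z^{(1)}\Big(EZ_0+\frac{L_0}2\Big)+\sqrt E\,\big(\sigma_x^{(1)}L_1+\sigma_y^{(1)}L_2\big). \tag{7}
$$

Each $L_i$ is a real linear combination of single-nucleus Pauli operators. Equation (7) therefore has the form (1), with $D=0$.

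The construction works in four stages.

1. For large $E$, virtual electron flips generate the nuclear interaction $L_1^2+L_2^2$. The electron coherence measures the trace of the resulting nuclear propagator.
2. The clock acts as a classical oscillation of random amplitude. The shaper makes the phase of the trace stationary at one amplitude, so other amplitudes cancel by interference. A known waveform $w(t)$ remains.
3. When $w(t)$ passes the threshold $w_b$, program nucleus $b$ inverts adiabatically. This applies $X_q$ to the bus *whatever the initial state of nucleus $b$*. Unpolarized nuclei can thus store a pulse sequence in their coupling constants.
4. The pulse sequence brings the bus into resonance with selected data nuclei and executes the circuit.

Electron-mediated nuclear interactions [16], classical nuclear fields [17] and control of nuclei through one actuator spin [18] are established ideas. The new ingredients are the amplitude selection and the state-independent program in stages 2 and 3.

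## III. Results

### A. Simulation with any number of groups of nuclei

**Theorem 1.** *For every system (1)–(2), $S(t)$ can be estimated within $\varepsilon$, with probability at least $2/3$, from $O(\varepsilon^{-2})$ one-clean-qubit runs on $N+2$ qubits. Each run uses $O\big((N+1)(1+\Lambda^2t^2/\varepsilon)\big)$ one- and two-qubit gates.*

*Proof.* Since $\mathcal E_t$ is unital and trace preserving,

$$
S(t)=\frac14+\frac14\sum_{a,a'}\tau\big(P_a\,\mathcal E_t(P_{a'})\big). \tag{8}
$$

Choose $a,a'\in\{x,y,z\}$ uniformly. Apply a two-qubit Clifford gate that maps the $Z$ operator of the clean qubit to $P_{a'}$. Then apply $\mathcal E_t$, map $P_a$ back to that $Z$ operator, and measure. The outcome has mean $(4S(t)-1)/9$.

To implement $\mathcal E_t$, split the generator into its $N+3$ Hamiltonian terms and six relaxation terms [19]. Over a step of length $h$, a Hamiltonian term is a one- or two-qubit gate. A relaxation term of rate $\gamma$ is a Pauli gate applied with probability $(1-e^{-2\gamma h})/2$.

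All these maps are contractions in diamond norm, and the norms of their generators sum to at most $2\Lambda$. The first-order product formula therefore has error at most $2\Lambda^2h^2$ per step. Taking $O(1+\Lambda^2t^2/\varepsilon)$ steps and applying Hoeffding's inequality proves the claim. ∎

The algorithm needs neither purification ancillas nor an enumeration of nuclear states. It also does not assume that relaxation commutes with the hyperfine evolution.

### B. Hardness of the singlet probability

Below, "poly" means a polynomial in $n$, $m$, $1/\eta$, $|\omega|t$ and $e^{t/T_2}$.

**Theorem 2.** *Let $C$ be a circuit of $m$ gates on $n$ qubits, and let $0<\eta<1$. Fix an observation time $t>0$, a common Larmor frequency $\omega_1=\omega_2=\omega$ and any admissible relaxation times. Set $D=0$.*

*A classical algorithm running in time* poly *outputs $N\le\mathrm{poly}$ real symmetric hyperfine tensors on radical 1, with $t\|A_k\|\le\mathrm{poly}$, and a number $\kappa\ge1/\mathrm{poly}$, such that*

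$$
\Big|\,S(t)-\frac14-\frac14e^{-t/T_1}-\kappa\,y(C)\Big|\le\kappa\eta . \tag{9}
$$

*Consequently, the quantum beats problem is DQC1-complete. This remains true at zero field with $t=T_1=T_2$.*

*Proof.* Rescale time so that $t=2\pi$, and use equation (7). We write $Q$ for a quantity bounded by poly and independent of $\lambda$, $M$ and $E$. Its value may change between occurrences. The parameters are fixed in the following order.

First, Lemma 3 supplies $J,\Omega,\Delta$ and $N_p$ switching times. The resulting driven propagator $U_s$ of the bus and data satisfies $|\tau(U_s)-y(C)|\le\eta$.

Second, Lemma 4 supplies $\delta$, a waveform $w(t)$, and the numbers $w_b,\beta_b$. The propagator $U_w$ of $K_0+X_qK_1+w(t)K_2$ satisfies $|\tau(U_w)-\tau(U_s)|\le\eta$. At this point $1/\delta$ and all $\|K_i\|$ are at most $Q$.

Third, take an even integer $\lambda\ge Q$ and put $M=\lambda^8$. For the static nuclear operator $F_1$ of equation (D1), Lemma 5 gives

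$$
\tau(e^{-2\pi iF_1})=\kappa_0e^{-i\chi}\,\tau(U_w)+O(Q\lambda^{-3/5}), \tag{10}
$$

with explicit $\chi$ and $\kappa_0=\Theta(\lambda^{-1/2})$.

Fourth, Lemma 7 gives

$$
S(t)=\frac14+\frac{e^{-t/T_1}}4+\frac{e^{-t/T_2}}2\,\mathrm{Re}\big[e^{-4\pi iE}\tau(e^{-2\pi iF_1})\big]
+O\Big(\frac Q\lambda\Big)+\frac{(Q\lambda)^{O(1)}}{\sqrt E}. \tag{11}
$$

Set $\kappa=\kappa_0e^{-t/T_2}/2$. After division by $\kappa$, the errors that do not involve $E$ are $O(Q\lambda^{-1/10})$. A polynomially large $\lambda$ makes this at most $\eta$. Next choose a polynomially large $E$ with $4\pi E+\chi\in2\pi\mathbb Z$, such that the last term of equation (11) is at most $\kappa\eta$. Equation (9) follows with $4\eta$ in place of $\eta$.

It remains to put the tensors in the stated form. No nuclear $Y$ operator occurs in equation (7), so every $A_k$ is singular. Its polar decomposition can therefore be taken as $A_k=(A_kA_k^T)^{1/2}O_k$ with $O_k\in SO(3)$. Rotating nucleus $k$ removes $O_k$ without changing the initial state, the relaxation or the observable. The resulting tensors are symmetric.

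All parameters are obtained from two-qubit gate decompositions, arithmetic, one-dimensional quadratures with polynomially bounded derivatives, and one bisection (Appendix C). They can be computed to any inverse-polynomial accuracy in polynomial time. Changing every tensor entry by at most $\epsilon$ changes $S(t)$ by $O(Nt\epsilon)$, so rounding can be made to cost at most another $\kappa\eta$. Replacing $\eta$ by $\eta/5$ proves equation (9).

An estimate of $S(t)$ within $\kappa\eta$ now determines $y(C)$ within $2\eta$. Together with Theorem 1, this proves completeness. ∎

### C. Magnetic field effects and singlet yields

For an ideal detector, the TR MFE of Ref. [2] is

$$
R(t)=\frac{\theta S_\omega(t)+(1-\theta)/4}{\theta S_0(t)+(1-\theta)/4}, \tag{12}
$$

where the subscript gives the Larmor frequency and $\theta\in(0,1)$ is a fixed geminate fraction. For equal singlet and triplet recombination rates $k_0$, the singlet yield is $\mathcal Y=k_0\int_0^\infty e^{-k_0t}S(t)\,dt$.

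**Corollary.** *Estimating $R(t)$ to inverse-polynomial error is DQC1-complete. The same holds for $\mathcal Y$ with $\Lambda/k_0$ polynomially bounded, under reductions that make polynomially many nonadaptive queries.*

The proof is in Appendix F.

## IV. Conclusions

Radical pair dynamics with hyperfine tensors and thermal relaxation has exactly the computational power of the one-clean-qubit model. A classical algorithm that estimated $S(t)$ for all such pairs, in time polynomial in $N$, $\Lambda t$ and $1/\varepsilon$, would solve every problem in DQC1. This gives a rigorous basis to the proposal [2] that spin chemistry can benefit from quantum computers. Any such superpolynomial advantage requires a growing number of inequivalent nuclei.

The result has limits. The classical intractability of DQC1 is a conjecture. The hard instances use many nuclei, a wide polynomial range of couplings and inverse-polynomial precision, and they do not model a particular molecule. The proof does not cover purely isotropic couplings, which describe rapidly tumbling radicals such as those of Ref. [2]. It also leaves open whether exchange coupling can take the place of anisotropy.

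## Appendix A: Averaging estimates

Let $U$ and $U'$ be the propagators of $H(t)$ and $H'(t)$ on $[0,T]$. Duhamel's formula gives $\|U-U'\|\le\int\|H-H'\|\,dt$. For oscillating differences we use the following known refinement [20].

**Lemma 1.** *If $\Sigma(t)=\int_0^t(H-H')$ has norm at most $\epsilon$ for all $t\le T$, then*

$$
\|U-U'\|\le\epsilon\Big(1+\int_0^T(\|H\|+\|H'\|)\,dt\Big).
$$

*Proof.* Integration by parts gives

$$
U'^\dagger U-1=-i\int_0^TU'^\dagger\dot\Sigma U\,dt=-i\,U'^\dagger\Sigma U\big|_{T}-\int_0^TU'^\dagger(H'\Sigma-\Sigma H)U\,dt .
$$

Taking norms proves the bound. ∎

Write $I^\pm=(X\pm iY)/2$.

**Lemma 2.** *On $[0,2\pi]$, consider*

$$
H(t)=\sum_b\Gamma_be_b(t)Z_b+H'(t)+\sum_b\big(f_b(t)I_b^++\mathrm{h.c.}\big).
$$

*Assume that the operators $H'$ and $f_b$ commute with all the $Z_b$, that $\Gamma_b\ge\Gamma>0$, and that $e_b(t)\ge\delta>0$. Deleting the last sum changes the propagator by at most $\Gamma^{-1}$ times a polynomial in the number of terms, $1/\delta$, and the suprema of $\|H'\|$, $\|f_b\|$, $\|\dot f_b\|$ and $|\dot e_b|$.*

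*Proof.* In the interaction picture of the first sum, $H'$ is unchanged and $I_b^+$ acquires a factor $e^{i\psi_b}$, with $\dot\psi_b=2\Gamma_be_b$. Integration by parts gives

$$
\Big\|\int_0^tf_be^{i\psi_b}\Big\|\le\frac1{2\Gamma}\Big(2\sup\Big\|\frac{f_b}{e_b}\Big\|+\int_0^{2\pi}\Big\|\frac d{dt}\frac{f_b}{e_b}\Big\|\,dt\Big).
$$

Apply Lemma 1 in this picture. ∎

## Appendix B: Executing a circuit with the bus

For a function $s(t)\in\{\pm1\}$, let $U_s$ be the propagator over $[0,2\pi]$ of

$$
H_s(t)=\Delta s(t)Z_q+JX_q\Big(1+\sum_{k=1}^nX_k\Big)+\frac\Omega2\sum_{k=1}^nkZ_k . \tag{B1}
$$

**Lemma 3.** *One can compute $J,\Omega,\Delta\le Q$ and an even number $N_p\le Q$ of times $t_b\in[1.8,2]$ with the following property. If $s(0)=1$ and $s$ changes sign at each $t_b$ and each $2\pi-t_b$, counted with multiplicity, then $|\tau(U_s)-y(C)|\le\eta$.*

*Proof.* The matrix $H_s(t)$ is real symmetric, and $s(2\pi-t)=s(t)$. Hence $U_s=\widetilde V^{T}\widetilde V$, where $\widetilde V$ is the propagator over $[0,\pi]$. We construct a unitary $V$ with $\tau(V^TV)=y(C)$ and then make $\widetilde V$ approximate it.

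*The target unitary.* A Hadamard gate and $n-1$ CNOT gates give a circuit $C_0$ with $C_0Z_1C_0^\dagger=X^{\otimes n}$. By the KAK decomposition [21], $C_0CC_0^\dagger$ equals, up to a phase, a product $W$ of $O(n+m)$ rotations $e^{-i\vartheta P}$ with $P\in\{X_k,Y_k,X_jX_k\}$.

Replace every $P$ by $Z_qP$. In the $Z_q$ basis the result is $\widehat W=W\oplus W'$, where $W'$ has all angles negated. Checking the three types of rotation shows that $W'=X^{\otimes n}\overline WX^{\otimes n}$. Put $V=e^{i\pi X_q/4}\,\widehat W\,e^{-i\pi X_q/4}$. Then

$$
\tau(V^TV)=\tau(X_q\widehat W^TX_q\widehat W)=\tau(W'^TW)=\tau(X^{\otimes n}W^\dagger X^{\otimes n}W)=y(C). \tag{B2}
$$

*Elementary rotations.* Anticommuting Pauli strings satisfy $e^{-i\pi P/4}P'e^{i\pi P/4}=-iPP'$. Taking $P=X_q$ turns $Y_qX_k$ and $Y_qY_k$ into $Z_qX_k$ and $Z_qY_k$. Taking $P=X_qX_j$ turns $Y_qX_k$ into $Z_qX_jX_k$.

Next define $G_k^\pm(\alpha)=e^{i\alpha}I_q^+I_k^\pm+\mathrm{h.c.}$ Each of $X_qX_k$, $Y_qX_k$ and $Y_qY_k$ has the form

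$$
(e^{i\alpha}I_q^++\mathrm{h.c.})(e^{i\alpha'}I_k^++\mathrm{h.c.})=G_k^+(\alpha+\alpha')+G_k^-(\alpha-\alpha').
$$

The two summands act on different eigenspaces of $Z_qZ_k$, so they commute. Thus $V$ is a product of $\ell=O(n+m)$ factors $e^{-i\vartheta G}$, where $G$ is $X_q$ or some $G_k^\pm(\alpha)$, and $0\le\vartheta<2\pi$.

*The switching sequence.* Take $J=20\pi\ell$, let $\Omega$ be a large multiple of 4, and set $\Delta=n\Omega$. With $\varphi(t)=2\Delta\int_0^ts$, the Hamiltonian in the interaction picture of the $Z$ terms is

$$
J\big(e^{i\varphi}I_q^++\mathrm{h.c.}\big)\Big[1+\sum_k\big(e^{ik\Omega t}I_k^++\mathrm{h.c.}\big)\Big]. \tag{B3}
$$

On the line $\varphi=\alpha\mp k\Omega t$, its static part is $JG_k^\pm(\alpha)$. On the line $\varphi=0$, its static part is $JX_q$. All other terms oscillate with frequency at least $\Omega$. On an interval of constant $s$, every term oscillates with frequency at least $\Delta$.

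Starting at $t=1.8$, implement each factor $e^{-i\vartheta G}$ as follows.

1. Keep $s=1$ until $\varphi$ meets the line for $G$ modulo $2\pi$. This takes at most $2\pi/\Delta$.
2. Follow that line for a time $\vartheta/J$, divided into cells of length at most $\Delta^{-2}$. In each cell use $s=-1$ and then $s=1$, in the proportion that returns $\varphi$ to the line. This is possible because the slope has magnitude at most $\Delta$. The deviation from the line never exceeds $3/\Delta$.

After the last factor, insert one interval with $s=-1$, of length at most $\pi/\Delta$, so that $\varphi(\pi)\in4\pi\mathbb Z$. The frame rotation at $t=\pi$ is then the identity. The sequence lasts at most $0.1+(2\ell+1)\pi/\Delta$, which is below $0.2$ for large $\Omega$. It has an even number $O(\Delta^2+\ell)$ of switches.

Compare equation (B3) with the Hamiltonian that equals $JG$ during step 2 and vanishes otherwise. The latter has propagator $V$. The running integral of their difference is $O(Jn\ell/\Omega)$, and both have norm $O(Jn)$. Lemma 1 gives $\|\widetilde V-V\|=O(J^2n^2\ell/\Omega)$. Choose $\Omega$ to make this at most $\eta/2$. ∎

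## Appendix C: Storing the switching sequence in unpolarized nuclei

### 1. The waveform

Let $\delta>0$ be smaller than a suitable absolute constant. For $u\ge0$, define

$$
\Phi_\pm(u)=\int_0^{2\pi}\Big(u\cos^2t+1\pm2\sqrt{\delta^2+u\cos^2t}\Big)dt , \tag{C1}
$$

so that

$$
\Phi_\pm'(u)=\pi\pm\int_0^{2\pi}\frac{\cos^2t}{\sqrt{\delta^2+u\cos^2t}}\,dt .
$$

The function $\Phi_+'$ is monotone and at least $\pi$, while $\Phi_-'$ is strictly increasing. For $u\in[1,2]$, the last integrand is within $\delta$ of $|\cos t|/\sqrt u$, so $\Phi_-'=\pi-4/\sqrt u+O(\delta)$. Hence $\Phi'_-$ has a unique zero,

$$
u_0=16/\pi^2+O(\delta),
$$

which can be found by bisection. Further differentiation shows that, on $[1,2]$, $\Phi_-''$ lies between two positive absolute constants and $|\Phi_-'''|\le3$.

Define

$$
w(t)=x-\frac x{\sqrt{\delta^2+x^2}}\quad\text{with }x=\sqrt{u_0}\cos t,\qquad w_b=w(t_b). \tag{C2}
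$$

Let $\mathcal J$ be the set of times within $\sqrt\delta$ of $\pi/2$ or $3\pi/2$. Outside $\mathcal J$, $|x|$ is at least a constant times $\sqrt\delta$. Therefore

$$
w=\frac4\pi\cos t-\mathrm{sgn}(\cos t)+O(\delta),\qquad \dot w=-\frac4\pi\sin t\,\big(1+O(\sqrt\delta)\big).
$$

On $[0,\pi/2]\setminus\mathcal J$ we have $w<0.3$, whereas every $w_b>0.4$. On $[\pi/2,\pi]\setminus\mathcal J$, the function $w$ decreases, with slope at most $-1$ on $[1.7,2.1]$. Since $N_p$ is even, every $t\in[0,\pi]\setminus\mathcal J$ other than the switching times satisfies

$$
\prod_b\mathrm{sgn}\big(w(t)-w_b\big)=s(t),\qquad |w(t)-w_b|\ge\min(|t-t_b|,\,0.1). \tag{C3}
$$

The interval $[\pi,2\pi]$ is the mirror image.

### 2. The program nuclei

Recall that $U_w$ is the propagator over $[0,2\pi]$ of $K_0+X_qK_1+w(t)K_2$. By equation (5), this Hamiltonian is equation (B1) with $s\equiv1$, plus

$$
\sum_b\beta_b\big[(w(t)-w_b)Z_b+\delta X_qX_b\big]. \tag{C4}
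$$

**Lemma 4.** *One can choose $\delta\ge1/Q$ and $\beta_b\le Q$ so that $|\tau(U_w)-\tau(U_s)|\le\eta$.*

*Proof.* Put $e_b=\sqrt{(w-w_b)^2+\delta^2}$, and define $\vartheta_b\in(0,\pi)$ by $(\cos\vartheta_b,\sin\vartheta_b)=(w-w_b,\delta)/e_b$. Pass to the periodic frame

$$
\mathcal R(t)=\prod_be^{-i\vartheta_b(t)X_qY_b/2}.
$$

Its factors commute with each other, with $X_q$ and with the data operators. The transformation has three effects:

- The sum (C4) becomes $\sum_b\beta_be_bZ_b$.
- The moving frame adds $-\frac12\sum_b\dot\vartheta_bX_qY_b$.
- Since $Z_q$ anticommutes with every $X_qY_b$, it becomes

$$
\mathcal R^\dagger Z_q\mathcal R=Z_q\prod_b\big(\cos\vartheta_b-i\sin\vartheta_b\,X_qY_b\big). \tag{C5}
$$

Each factor in equation (C5) is unitary and lies within $2\sin\vartheta_b$ of the scalar $\mathrm{sgn}(w-w_b)$. By equation (C3), $\sin\vartheta_b\le\sqrt\delta$ except on a set of measure $O(\sqrt\delta)$. Hence

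$$
\int_0^{2\pi}\big\|\mathcal R^\dagger Z_q\mathcal R-s(t)Z_q\big\|\,dt=O(N_p\sqrt\delta).
$$

Replacing equation (C5) by $s(t)Z_q$ thus changes the propagator by $O(\Delta N_p\sqrt\delta)$, whatever the values of $\beta_b$. Choose $\delta$ to make this at most $\eta/2$.

For a positive integer $\nu$, set

$$
\beta_b=2\pi\nu\Big/\int_0^{2\pi}e_b\,dt .
$$

The denominators lie between positive absolute constants, so $\beta_b=\Theta(\nu)$. The functions $\dot e_b$, $\dot\vartheta_b$ and $\ddot\vartheta_b$ are bounded by polynomials in $1/\delta$. By Lemma 2, a polynomially large $\nu$ lets us delete the moving-frame term with error at most $\eta/2$.

The remaining Hamiltonian is $H_s+\sum_b\beta_be_bZ_b$. Its propagator is

$$
U_s\otimes\prod_be^{-2\pi i\nu Z_b}=U_s\otimes\mathbb 1 .
$$

Therefore $U_w$ is within $\eta$ of $\mathcal R(0)(U_s\otimes\mathbb 1)\mathcal R(0)^\dagger$. Taking normalized traces proves the lemma. ∎

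## Appendix D: Generating the waveform with a static Hamiltonian

Expanding equation (6) gives

$$
L_0+L_1^2+L_2^2=\lambda+F_1+\frac{K_1^2+K_2^2}{4\lambda},\qquad F_1=\frac12\sum_cZ_c+h(\hat x), \tag{D1}
$$

where

$$
h(x)=\lambda\big(x^2+1+2xZ_p+2\delta X_p\big)+K_0+X_qK_1+(x+Z_p)K_2 .
$$

**Lemma 5.** *For an even integer $\lambda\ge Q$ and $M=\lambda^8$, equation (10) holds with*

$$
\kappa_0=\frac{e^{-u_0/2}}4\sqrt{\frac{2\pi}{\lambda\Phi_-''(u_0)}},\qquad \chi=\lambda\Phi_-(u_0)+\frac\pi4 .
$$

The proof occupies the next three subsections.

### 1. Classical limit of the clock

Use the interaction picture of $\frac12\sum_cZ_c$. Since $M$ is even, this frame returns to the identity at time $2\pi$. In it,

$$
\hat x(t)=M^{-1/2}\sum_c(X_c\cos t-Y_c\sin t).
$$

Decompose the clock into multiplets of total spin $j$. Within each multiplet, the maximally mixed state is the uniform mixture of spin coherent states $\psi$ with directions $\mathbf n$. For such a state, put

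$$
\boldsymbol\xi=2j\,\mathbf n/\sqrt M,\qquad x(t)=\xi_x\cos t-\xi_y\sin t .
$$

In the state $\psi$, the observable $\sqrt M\hat x(t)$ is distributed as a sum of $2j$ independent signs, with mean $\sqrt Mx(t)$. Its second and fourth central moments give

$$
\|(\hat x-x)\psi\|^2\le|\boldsymbol\xi|/\sqrt M,\qquad \|(\hat x-x)^2\psi\|=O(|\boldsymbol\xi|/\sqrt M). \tag{D2}
$$

Also $\mathbb E|\boldsymbol\xi|^4\le15$. Indeed, $\tau[(\sum_cZ_c)^4]\le3M^2$, while the magnetic quantum number in a spin-$j$ multiplet has fourth moment at least $j^4/5$.

Let $U_\xi$ be the propagator of $h(x(t))$, which does not act on the clock. Write

$$
h(\hat x)-h(x)=h'(x)(\hat x-x)+\lambda(\hat x-x)^2,\qquad \|h'(x)\|=O(\lambda(1+|x|)).
$$

Apply Duhamel's formula to any vector with clock factor $\psi$, placing $U_\xi$ on the right so that this factor stays unchanged. Equation (D2) then gives

$$
\tau(e^{-2\pi iF_1})=\mathbb E\,\tau(U_\xi)+O(\lambda M^{-1/4}). \tag{D3}
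$$

We next replace $\boldsymbol\xi$ by a standard Gaussian vector. Let $p_j$ be the binomial probability that $\frac12\sum_cZ_c=j$. Total spin $j$ has probability $(2j+1)(p_j-p_{j+1})$, so

$$
\Pr(j\ge j_0)=(2j_0+1)p_{j_0}+2\sum_{j>j_0}p_j .
$$

Let $\phi$ be the standard normal density. The local limit theorem for the symmetric binomial distribution gives $p_j=2M^{-1/2}\phi(2j/\sqrt M)+O(M^{-3/2})$, uniformly in $j$. The Berry–Esseen theorem approximates the binomial tail within $O(M^{-1/2})$ [22]. Thus, uniformly in $r\ge0$,

$$
\Pr(|\boldsymbol\xi|\ge r)=2r\phi(r)+2\int_r^\infty\phi+O(M^{-1/2}).
$$

The leading expression is the radial tail of a standard Gaussian vector in three dimensions. Both distributions are rotation invariant and have bounded fourth moments. Since $|\nabla_\xi\tau(U_\xi)|=O(\lambda(1+|\boldsymbol\xi|))$, the replacement costs

$$
O(\lambda)\int_0^\infty(1+r)\min(M^{-1/2},r^{-4})\,dr=O(\lambda M^{-1/4}).
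$$

This error and the one in equation (D3) are both $O(1/\lambda)$.

For Gaussian $\boldsymbol\xi$ we have $x(t)=\sqrt u\cos(t+\alpha)$, where $u$ has density $e^{-u/2}/2$. A shift of the time origin conjugates the one-period propagator and leaves its trace unchanged. We may therefore set $\alpha=0$.

### 2. Adiabatic motion of the shaper

Put $e_p=\sqrt{x^2+\delta^2}$ and $(\cos\vartheta_p,\sin\vartheta_p)=(x,\delta)/e_p$. In the periodic frame $e^{-i\vartheta_pY_p/2}$, the Hamiltonian $h(x(t))$ becomes

$$
\lambda(x^2+1)+2\lambda e_pZ_p+K_0+X_qK_1+\Big(x+\frac x{e_p}Z_p\Big)K_2-\frac\delta{e_p}X_pK_2-\frac{\dot\vartheta_p}2Y_p .
$$

The first term is a scalar and factors out of the propagator. Lemma 2 then removes the last two terms with error $Q(1+u)^{O(1)}/\lambda$, whose average over $u$ is $O(Q/\lambda)$.

What remains commutes with $Z_p$. Its two eigenspaces each have weight $1/2$, so

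$$
\tau(e^{-2\pi iF_1})=\sum_\pm\int_0^\infty\frac{e^{-u/2}}4\,g_\pm(u)\,e^{-i\lambda\Phi_\pm(u)}\,du+O(Q/\lambda). \tag{D4}
$$

Here $g_\pm(u)$ is the normalized trace of the propagator of $K_0+X_qK_1+(x\pm x/e_p)K_2$. It does not depend on $\lambda$, and equation (C2) shows that $g_-(u_0)=\tau(U_w)$.

### 3. Selection of the amplitude

We have $|g_\pm|\le1$, and Duhamel's formula gives

$$
|dg_\pm/d\sqrt u\,|\le2\pi(1+1/\delta)\|K_2\|.
$$

Hence $f_\pm=e^{-u/2}g_\pm/4$ has total variation at most $Q$ on $[0,\infty)$, and Lipschitz constant at most $Q$ on $[1,2]$.

We use van der Corput's lemma [23]: if $\Phi'$ is monotone and $|\Phi'|\ge\mu$ on an interval, then on that interval

$$
\Big|\int fe^{-i\lambda\Phi}\Big|=O\Big(\frac{\sup|f|+\int|f'|}{\lambda\mu}\Big).
$$

It bounds the $+$ term of equation (D4) by $O(Q/\lambda)$. Put $d=\lambda^{-2/5}$. For $|u-u_0|>d$, Appendix C shows that $|\Phi_-'|$ is at least a constant times $d$. This region therefore contributes $O(Q/(\lambda d))$ to the $-$ term.

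On $|u-u_0|\le d$, we make three replacements:

1. Replacing $f_-(u)$ by $f_-(u_0)$ costs $O(Qd^2)$.
2. Replacing $\Phi_-$ by its quadratic Taylor polynomial costs $O(\lambda d^4)$.
3. Extending the resulting integral to the real line costs $O(1/(\lambda d))$.

All these errors are $O(Q\lambda^{-3/5})$. The remaining Fresnel integral is

$$
f_-(u_0)\,e^{-i\lambda\Phi_-(u_0)-i\pi/4}\sqrt{\frac{2\pi}{\lambda\Phi_-''(u_0)}}=\kappa_0e^{-i\chi}\,\tau(U_w).
$$

This proves Lemma 5. ∎

## Appendix E: Electron readout under thermal relaxation

We first record a second-order Schrieffer–Wolff estimate [24] that includes relaxation.

**Lemma 6.** *Let $\Pi$, $V$ and $B$ be Hermitian, with $\Pi^2=1$, $\Pi V=-V\Pi$ and $\Pi B=B\Pi$. Add the same Pauli relaxation, of total rate $\gamma$, to*

$$
H=E\Pi+\sqrt E\,V+B\qquad\text{and}\qquad H'=E\Pi+\tfrac12\Pi V^2+B .
$$

*At time $t$, the two channels differ in diamond norm by*

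$$
O\big(E^{-1/2}\|V\|\,[1+t(\|V\|^2+\|B\|+\gamma)]\big).
$$

*Proof.* The operator $\mathcal A=\Pi V/(2\sqrt E)$ is anti-Hermitian and satisfies

$$
[\mathcal A,E\Pi]=-\sqrt E\,V,\qquad [\mathcal A,\sqrt E\,V]=\Pi V^2 .
$$

Expand the conjugates of $E\Pi$, $\sqrt EV$ and $B$ to second, first and zeroth order, respectively. Taylor's formula gives

$$
\|e^{\mathcal A}He^{-\mathcal A}-H'\|=O\big((\|V\|^3+\|V\|\|B\|)/\sqrt E\big).
$$

Conjugation by $e^{\mathcal A}$ differs from the identity channel by $O(\|\mathcal A\|)$, and changes the relaxation generator by $O(\gamma\|\mathcal A\|)$. Duhamel's formula for contraction semigroups completes the proof. ∎

Split $S=S_\parallel+S_\perp$ according to the parts $(1-P_z)/4$ and $-(P_x+P_y)/4$ of the initial projector $P_S$.

**Lemma 7.** *The Hamiltonian (7) satisfies equation (11). Within the same error bounds, the first two terms of that equation give $S_\parallel$ and the third gives $S_\perp$.*

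*Proof.* Since $D=0$, the channel is a tensor product over the radicals. Apply Lemma 6 to radical 1, with

$$
\Pi=Z_0\sigma_z,\qquad V=\sigma_xL_1+\sigma_yL_2,\qquad B=\sigma_z(\omega+L_0)/2 .
$$

The error is $(Q\lambda)^{O(1)}/\sqrt E$. Moreover,

$$
\tfrac12\Pi V^2=\tfrac12Z_0\sigma_z(L_1^2+L_2^2)+\tfrac i2Z_0[L_1,L_2],\qquad [L_1,L_2]=\frac{[K_1,K_2]}{4\lambda}.
$$

Deleting the commutator costs $O(Q/\lambda)$. The Hamiltonian of the pair becomes

$$
\frac\omega2\big(\sigma_z^{(1)}+\sigma_z^{(2)}\big)+\frac12\sigma_z^{(1)}F,\qquad F=L_0+Z_0(2E+L_1^2+L_2^2). \tag{E1}
$$

For a Hamiltonian of this form, with any nuclear operator $F$, equation (2) is exactly solvable. With $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, direct substitution gives

$$
P_z\mapsto e^{-t/T_1}P_z,\qquad \sigma_+^{(1)}\sigma_-^{(2)}\mapsto e^{-t/T_2}\,\sigma_+^{(1)}\sigma_-^{(2)}\,e^{-iFt}.
$$

Since $P_x+P_y=2(\sigma_+^{(1)}\sigma_-^{(2)}+\mathrm{h.c.})$, it follows that

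$$
S_\parallel=\frac14+\frac14e^{-t/T_1},\qquad S_\perp=\frac12e^{-t/T_2}\,\mathrm{Re}\,\tau(e^{-iFt}). \tag{E2}
$$

Let $F_\pm$ be the restrictions of $F$ to $Z_0=\pm1$. Time reversal of the other nuclei sends each $L_i$ to $-L_i$, and hence sends $F_-$ to $-F_+$. The two sectors therefore contribute equally to the real part in equation (E2).

Finally, equation (D1) gives $F_+=2E+\lambda+F_1+O(Q/\lambda)$. Setting $t=2\pi$ and using $\lambda\in\mathbb Z$ yields equation (11). Both approximations of the channel were made in diamond norm, so they apply to $S_\parallel$ and $S_\perp$ separately. ∎

## Appendix F: Magnetic field effects and singlet yields

Both estimation problems lie in DQC1 by Theorem 1. For $R$, estimate the numerator and denominator, each of which lies in $[(1-\theta)/4,\,1]$. For $\mathcal Y$, sample $t$ from the density $k_0e^{-k_0t}$, truncated at $O(k_0^{-1}\log(1/\varepsilon))$. It remains to prove hardness.

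### 1. Time-resolved magnetic field effect

Take the zero-field instance of Theorem 2, and place the same pair in a large field $\omega$. Apply Lemma 6 to radical 1 with $\Pi=\sigma_z$ and with $\omega/2$ in place of $E$. The transverse hyperfine terms form $\sqrt{\omega/2}\,V$, and the longitudinal ones form $B$.

Both the error of the lemma and the term $\Pi V^2/2$ are bounded by a polynomial in the instance size divided by $\sqrt\omega$. To this accuracy, equation (E2) applies with $F=\sum_k\mathbf e_z\cdot A_k\cdot\mathbf I_k$, for which

$$
\tau(e^{-iFt})=\prod_k\cos\big(t\,|A_k^T\mathbf e_z|/2\big).
$$

For a sufficiently large polynomial $\omega$, the numerator of equation (12) can therefore be computed classically to the required accuracy. The numerator and denominator are bounded away from zero. An inverse-polynomial estimate of $R(t)$ thus determines $S_0(t)$, and hence $y(C)$.

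### 2. Singlet yield

Take the instance of Theorem 2 with observation time $2\pi$, and set $k_0=1$. Give radical 2 one nucleus with coupling $\alpha\,\sigma_z^{(2)}Z/2$. This adds a rotation of electron 2 about $z$ by $\pm\alpha t$, which commutes with the rest of the evolution. Averaging over the sign leaves $S_\parallel$ unchanged and multiplies $S_\perp$ by $\cos\alpha t$. Hence

$$
\mathcal Y(\alpha)=\mathcal Y_\parallel+\int_0^\infty f(t)\cos(\alpha t)\,dt,\qquad f(t)=e^{-t}S_\perp(t),
$$

where $\mathcal Y_\parallel$ does not depend on $\alpha$.

We have $|f|\le e^{-t}$ and $|\dot f|=O((1+\Lambda)e^{-t})$, where $\Lambda$ refers to the original instance. Integration by parts gives $\mathcal Y(\alpha)=\mathcal Y_\parallel+O((1+\Lambda)/\alpha)$. One query at polynomially large $\alpha$ therefore estimates $\mathcal Y_\parallel$.

By Fourier inversion,

$$
\frac2\pi\int_0^\infty e^{-\alpha^2d^2/2}\big[\mathcal Y(\alpha)-\mathcal Y_\parallel\big]\cos(2\pi\alpha)\,d\alpha
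$$

is the convolution of $f(|t|)$ with a Gaussian of width $d$, evaluated at $t=2\pi$. It equals $f(2\pi)+O((1+\Lambda)d)$.

Take $d$ inverse polynomial. Since $|d\mathcal Y/d\alpha|\le1$, a truncated Riemann sum evaluates the integral to inverse-polynomial accuracy from polynomially many predetermined yields. This determines $S_\perp(2\pi)$. By Lemma 7 and the proof of Theorem 2, that quantity is within $\kappa\eta$ of $\kappa\,y(C)$. ∎
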